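\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{con}[Thm]{Construction}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newenvironment{thmenumerate}{\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=10mm]}{\end{enumerate}}

\begin{document}
\title{On almost pure acts and modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
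An act over a monoid, or a module over a ring, is said to be absolutely pure if it contains a solution of every finite system of equations that can be solved in some extension, and almost pure if this holds for systems in one variable. Whether the two notions coincide is a long-standing question; for modules it asks whether Baer's criterion holds for FP-injectivity.
We answer it in the negative, and show that no bound on the number of variables suffices. Using ideal extensions, one of them a special case of those introduced by Gould et al.\ for pseudo-finite semigroups, we obtain counterexamples over a band, over a commutative monoid, over finitely presented regular monoids, and over commutative local rings with radical cube zero.
Finally, we determine all possibilities for the set of pairs $(p,q)$ for which a ring is $(p,q)$-injective. In particular, there is a commutative F-injective ring that is not FP-injective.
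\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Absolute purity plays a role for acts over monoids, and for modules over rings, similar to that of algebraic closure for fields. Informally, an act or module $A$ is \emph{absolutely pure} if every finite system of equations with constants from $A$ that can be solved in some extension of $A$ can already be solved in $A$. If this is required only of systems in a single variable, then $A$ is \emph{almost pure}. Precise definitions are given in Section~\ref{sec:prelim}. For fields one variable is enough, by the Nullstellensatz, and it is natural to ask whether the same is true here.

Absolutely pure modules were introduced by Maddox \cite{Maddox}, and studied by Megibben \cite{Megibben} and, under the name \emph{FP-injective}, by Stenstr\"om \cite{Stenstrom}. A right module is almost pure precisely when every homomorphism into it from a finitely generated right ideal extends to the ring. The question is therefore whether Baer's criterion has a finitary version. It has been known since 1970 that it does over right coherent rings \cite{Stenstrom}; see also \cite{ES}. A ring that is almost pure as a right module over itself is called \emph{right F-injective}, and one may ask in particular whether such a ring is right FP-injective. Both properties are expressible through the $(p,q)$-injectivity conditions of Chen et al.\ \cite{CDLZ}, in which $p$ counts variables and $q$ counts equations; see also \cite[Chapter 5]{NY}.

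The study of purity for acts goes back to Normak \cite{Normak} and Gould \cite{Gould}. The closest work to ours is that of Dandan and Gould \cite{DG}, who say that a monoid has the \emph{fem-property} if all its almost pure acts are absolutely pure. They prove that right coherent monoids have this property, exhibit non-coherent monoids that also have it, and characterise it in terms of certain canonical extensions. They leave open whether \emph{every} monoid has the fem-property. To our knowledge, no counterexample has been found for either monoids or rings.

The relative version of the question, in which only one given extension of $A$ is considered, behaves differently. A submodule may be pure for systems of one size but not for systems of another; see Al-Kawarit and Couchot \cite{AC}. This happens already over finite-dimensional algebras, where every almost pure module is injective, so such examples do not settle the matter.

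Our way of passing from the relative to the absolute uses ideal extensions. The one giving our regular monoids is essentially a special case of a construction from work of Gould, Miller, Quinn-Gregson and Ru\v{s}kuc on pseudo-finite semigroups \cite[Section 7]{GMQR}. They place a Rees matrix semigroup beneath a given semigroup, which acts on its index sets. Multiplying a single relation by the elements of this ideal yields infinitely many consequences, and these can be prescribed through the choice of the ideal. In \cite{GMQR} they are chosen so that finitely many pairs generate the universal right congruence with derivations of bounded length. We instead fill the ideal with infinitely many copies of one configuration. A finite system of equations mentions only finitely many of the copies, but it has consequences in all of them, and these determine whether the system is consistent.

After fixing terminology in Section~\ref{sec:prelim}, we describe the extensions in Section~\ref{sec:con}. The next three sections contain the results. In Section~\ref{sec:acts} we show that the fem-property fails for a band and for a commutative monoid: over each of them, for every $m$, some act solves all consistent systems in $m$ variables but not all those in $m+1$. For each fixed $m$ this also happens over a finitely presented regular monoid. Section~\ref{sec:modules} treats modules over commutative local rings with radical cube zero, and shows that radical square zero would not do. In Section~\ref{sec:rings} we prove that there are no implications between the $(p,q)$-injectivity conditions on a ring, on either side, other than the obvious ones. Some remaining questions are collected in Section~\ref{sec:open}.

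\section{Preliminaries: Acts, Modules and Equations}\label{sec:prelim}

We refer to \cite{KKM} for background on acts and to \cite{Lam} for modules. Acts and modules are unital, and are on the right unless we say otherwise. We write $\N=\{1,2,\dots\}$, and $S^1$ for a semigroup $S$ with a new identity adjoined. Throughout, $K$ is an arbitrary field, and $V^*=\Hom_K(V,K)$ for a vector space $V$.

Let $M$ be a monoid and let $A$ be an $M$-act. An \emph{equation} over $A$ has one of the forms
\[xu=yv,\qquad xu=c,\]
where $x,y$ are (not necessarily distinct) variables, $u,v\in M$ are \emph{coefficients}, and $c\in A$ is a \emph{constant}. A \emph{system} is a finite set of equations. For a module $A$ over a ring $R$, a \emph{system} of $q$ equations in $p$ variables has the form $xP=c$, where $P$ is a $p\times q$ matrix over $R$ and $c\in A^q$. In either setting, a system is \emph{consistent} if it has a solution in some act or module containing $A$.

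\begin{Def}
Let $m\in\N$. An act or module $A$ is \emph{$m$-absolutely pure} if every consistent system over $A$ in at most $m$ variables has a solution in $A$. It is \emph{almost pure} if it is $1$-absolutely pure, and \emph{absolutely pure} if it is $m$-absolutely pure for all $m$.
\end{Def}

Consistency can be tested in a single extension.

\begin{Lem}\label{lem:test}
Let $A$ be contained in an injective act or module $E$. A system over $A$ is consistent if and only if it has a solution in $E$.
\end{Lem}

\begin{proof}
Suppose that the system has a solution in $A'\supseteq A$. The inclusion $A\to E$ extends to a homomorphism $A'\to E$, which takes solutions to solutions. The converse is clear.
\end{proof}

We shall use two standard injective objects. The set $\Z^M$ of all maps $M\to\Z$ is an $M$-act under $(fu)(v)=f(uv)$. Homomorphisms from an act $A$ to $\Z^M$ correspond, by evaluation at $1$, to arbitrary maps $A\to\Z$, and so $\Z^M$ is injective. For a $K$-algebra $R$, the same formula makes $R^*$ an injective $R$-module.

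For modules we also keep count of the equations. Given a $p\times q$ matrix $P$ over $R$, let $N_P$ be the quotient of $R^p$ by the submodule generated by the columns of $P$. Homomorphisms $N_P\to A$ correspond to solutions of $xP=0$ in $A$.

\begin{Def}
Let $p,q\in\N$.
\begin{itemize}[leftmargin=*]
\item A submodule $L$ of $X$ is \emph{$(p,q)$-pure} in $X$ if every system over $L$ of $q$ equations in $p$ variables that has a solution in $X$ has one in $L$. The set of all such pairs $(p,q)$ is denoted by $\Pi(L,X)$.
\item A module $A$ is \emph{$(p,q)$-injective} if it is $(p,q)$-pure in every module containing it. The set $\Pi(A)$ of all such pairs is the \emph{profile} of $A$.
\end{itemize}
\end{Def}

The system $xP=c$ is consistent precisely when sending the columns of $P$ to the entries of $c$ defines a homomorphism on the submodule they generate. Thus $A$ is $(p,q)$-injective if and only if $\Ext^1_R(N_P,A)=0$ for all $p\times q$ matrices $P$, in agreement with \cite{CDLZ}.

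Padding with zeros shows that $\Pi(L,X)$ and $\Pi(A)$ are \emph{down-sets} of $\N\times\N$: if they contain $(p,q)$, then they contain every $(p',q')$ with $p'\leq p$ and $q'\leq q$. For $m,n\in\N$, the largest down-set omitting $(m,n)$ is
\[\Delta_{m,n}=\{(p,q): p<m\text{ or }q<n\}.\]
A module with profile $\Delta_{m+1,n}$ is $m$-absolutely pure but not $(m+1)$-absolutely pure.

\section{Two Ideal Extensions}\label{sec:con}

We give the construction first in general, and then in the special form needed for the next section.

\begin{con}\label{con1}
Let $H$ be a monoid and let $I$ be a left $H$-act.
\begin{thmenumerate}
\item Let $\cL(H,I)$ be the disjoint union $H\cup I$. Products in $H$ are unchanged, the product of $h\in H$ and $w\in I$ is the element $hw$ given by the action, and every element of $I$ is a left zero.
\item Suppose that $H$ is commutative, and let $\cC(H,I)$ be the disjoint union $H\cup I\cup\{0\}$. Products in $H$ are unchanged, $h\in H$ and $w\in I$ have product $hw$ in either order, and all remaining products are $0$.
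\end{thmenumerate}
Both multiplications are associative. In (1), either bracketing of a triple product involving $I$ gives its first factor from $I$, acted on by the preceding factors. In (2), a triple product is $0$ if it involves $0$ or two factors from $I$; if instead it has one factor from $I$ and two from $H$, it is the former acted on by the latter.

If $M$ is either of these monoids, then $M\setminus H$ is an ideal, and:
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=14mm]
\item $HI\subseteq I$ and $H(M\setminus I)\subseteq M\setminus I$;
\item $uI$ has only one element for each $u\in M\setminus H$.
\end{enumerate}
\end{con}

\begin{Rem}
The monoid $\cL(S^1,I)$ is the extension $\mathcal{E}(S,T;I,J;P)$ of \cite[Construction 7.1]{GMQR} in which $T$ and $J$ have one element each. The monoid $\cC(H,I)$ is a commutative variant, modelled on the trivial extension of a ring by a module.
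\end{Rem}

\begin{con}\label{con2}
Let $J$ be $\{0,1,2,\dots\}$ or a finite initial segment of it with at least three elements, and let $B$ be the set of two-element subsets of $J$. Let $S$ be either the left zero semigroup $\{a_j:j\in J\}$, or the null semigroup $\{a_j:j\in J\}\cup\{z\}$ in which every product is $z$. In both cases
\begin{equation}\label{eq:same}
sa_j=sa_k\qquad(s\in S,\ j,k\in J).
\end{equation}
Let $G$ be $\{0\}$ or $\Z$, and put $H=S^1\times G$. We write $(s,g)$ as $st^g$, identify $s$ with $st^0$, and put $T=\{t^g:g\in G\}$.

Let $I$ be the set of symbols $[i,s,\beta]$, where $i\in\Z$, $s\in S^1$ and $\beta\in B$, subject only to the identifications
\begin{equation}\label{eq:glue}
[i,a_j,\beta]=[i,a_k,\beta]\quad\text{whenever }\beta=\{j,k\}.
\end{equation}
By \eqref{eq:same}, the rule
\[s't^g\,[i,s,\beta]=[i+g,s's,\beta]\]
respects these identifications, and so makes $I$ a left $H$-act. We define three countable monoids:
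\begin{itemize}[leftmargin=*]
\item $\cL_J=\cL(H,I)$, where $S$ is left zero and $G=\{0\}$;
\item $\cC_J=\cC(H,I)$, where $S$ is null and $G=\{0\}$;
\item $\cP_J=\cL(H,I)$, where $S$ is left zero and $G=\Z$.
\end{itemize}
\end{con}

\begin{Prop}\label{prop:properties}
The monoid $\cL_J$ is a left regular band, and $\cC_J$ is commutative. The monoid $\cP_J$ is a union of groups, and is finitely presented if $J$ is finite.
\end{Prop}

\begin{proof}
In $\cL_J$ the identity $uvu=uv$ is clear if $u=1$ or $u\in I$. If $u\in S$, then either $uv=u$ or $uv$ is a left zero, so it holds again. Taking $v=1$ gives $u^2=u$. The monoid $\cC_J$ is commutative by definition, and $\cP_J$ is the union of the groups $sT$ ($s\in S^1$) and the trivial groups $\{w\}$ ($w\in I$).

Now $\cP_J$ is generated by $t$, $t^{-1}$, the $a_j$, and the elements $b_\beta=[0,1,\beta]$. These satisfy
\[tt^{-1}=t^{-1}t=1,\quad a_jt=ta_j,\quad a_ja_k=a_j,\quad b_\beta u=b_\beta,\quad a_jb_{\{j,k\}}=a_kb_{\{j,k\}},\]
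where $u$ runs through the generators. Using these relations, every word can be brought to the form $t^is$ or $t^isb_\beta$ with $s\in S^1$. Distinct words of these forms represent the same element only as in \eqref{eq:glue}, which follows from the last family of relations. We therefore have a presentation, and it is finite if $J$ is.
\end{proof}

\section{Almost Pure Acts}\label{sec:acts}

Fix $m\in\N$, and let $M$ be one of $\cL_J$, $\cC_J$ and $\cP_J$, where $J$ contains $J_m=\{0,1,\dots,2^m\}$. Let $B_m$ be the set of two-element subsets of $J_m$, so that $|B_m|\geq3$. We obtain our act by omitting one pattern from the injective act $E=\Z^M$. For brevity we write $f[i,s,\beta]$ for the value of $f\in E$ at $[i,s,\beta]$.

\begin{Def}
We say that $f\in E$ has \emph{offset} $r\in G$ if, for all sufficiently large $i$,
\[f[i,1,\beta]=i+r\quad\text{for all }\beta\in B_m.\]
Let $A_m$ be the set of all $f\in E$ such that none of the maps $fu$ ($u\in M$) has an offset.
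\end{Def}

Clearly $A_m$ is a subact of $E$, and an offset is unique if it exists. If $g\in G$, then $f$ has offset $r$ if and only if $ft^g$ has offset $r+g$. If $u\notin H$, then $fu$ is constant on $I$ by (E2), and so has no offset. Since $M\setminus H$ is an ideal, we obtain:
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=14mm]
\item $fu\in A_m$ for all $f\in E$ and $u\in M\setminus H$;
\item $f\in A_m$ if and only if none of the maps $fs$ ($s\in S^1$) has an offset.
\end{enumerate}

The next two results rest on the same combinatorial fact: the points of $J_m$ can be separated by $m+1$ subsets, but not by $m$.

\begin{Prop}\label{prop:pure}
The act $A_m$ is $m$-absolutely pure.
\end{Prop}

\begin{proof}
Let $\Sigma$ be a consistent system over $A_m$ in a set $X$ of at most $m$ variables. By Lemma~\ref{lem:test} it has a solution $(f_x)_{x\in X}$ in $E$. By (A1), the set
\[D=A_m\cup\bigcup_{x\in X}f_xH\]
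is a subact of $E$. We shall define a map $D\to A_m$ that carries this solution to another one.

Suppose that $w\in E$ has an offset. For $j\in J_m$ put
\[X_j(w)=\{x\in X: f_xa_j\in wT\}.\]
Since $X$ has at most $2^m$ subsets, we can choose $\mu(w)=\{j,k\}\in B_m$ such that $X_j(w)=X_k(w)$. The sets $X_j(w)$ depend only on the orbit $wT$, and we make our choice so that $\mu(w)$ does too.

We claim that the following holds for $f\in D$ and $\beta=\{j,k\}\in B$:
\begin{equation}\label{eq:claim}
\text{if $fa_j$ has offset $r$ and $\mu(fa_j)=\beta$, then $fa_k$ has offset $r$ and $\mu(fa_k)=\beta$.}
\end{equation}
Indeed, let $w=fa_j$. As $w$ has an offset, $f\notin A_m$, so $f=f_xst^g$ for some $x\in X$, $s\in S^1$ and $g\in G$. If $s\in S$, then $fa_k=w$ by \eqref{eq:same}. If $s=1$, then $x\in X_j(w)=X_k(w)$, whence $fa_k\in wT$. In both cases $fa_k$ has an offset and $\mu(fa_k)=\beta$. Moreover, $\beta\in B_m$, and \eqref{eq:glue} gives $(fa_j)[i,1,\beta]=(fa_k)[i,1,\beta]$ for all $i$. The two offsets are therefore equal, which proves the claim.

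Let $N$ be an integer, to be specified below. For $f\in D$ define $f'\in E$ to agree with $f$ on $M\setminus I$, and by
\[f'[i,s,\beta]=\begin{cases}
f[i,s,\beta]+1&\text{if $fs$ has offset $r$, $\mu(fs)=\beta$ and $i+r\geq N$},\\
f[i,s,\beta]&\text{otherwise}.
\end{cases}\]
By \eqref{eq:claim} this is compatible with \eqref{eq:glue}, so $f'$ is well defined. We establish four properties.

(a) \emph{If $f\in A_m$, then $f'=f$.} Here no $fs$ has an offset, so the first case never occurs.

(b) \emph{If $f\in D$ and $h\in H$, then $(fh)'=f'h$.} By (E1), both sides agree with $fh$ on $M\setminus I$. Let $h=s't^g$. At $[i,s,\beta]$, each side takes the value $f[i+g,s's,\beta]$, increased by $1$ precisely when $fs's$ has an offset $r$ with $\mu(fs's)=\beta$ and $i+g+r\geq N$. For the left-hand side this uses the facts that $fhs=(fs's)t^g$, that multiplication by $t^g$ adds $g$ to offsets, and that $\mu$ is constant on orbits.

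(c) \emph{If $f\in D$, then $f'\in A_m$.} By (A2) and (b), it suffices to show that $f'$ has no offset for every $f\in D$. If $f$ has no offset, then $f'$ agrees with $f$ at every $[i,1,\beta]$, and so has none either. Suppose that $f$ has offset $r$. For large $i$, the value $f'[i,1,\beta]$ is $i+r+1$ when $\beta=\mu(f)$, and is $i+r$ for the other $\beta\in B_m$. Again $f'$ has no offset.

(d) \emph{If $N$ is large enough, then $(f_xu)'=f_x'u$ for every $x\in X$ and every coefficient $u$ of $\Sigma$.} For $u\in H$ this is (b). For $u\notin H$ we have $(f_xu)'=f_xu$ by (A1) and (a), so we need $f_x'$ to agree with $f_x$ on $uM$. This is clear if $u=0$, so let $u=[i,s,\beta]$. If $M$ is $\cL_J$ or $\cP_J$, then $uM=\{u\}$. There is nothing to prove if $f_xs$ has no offset, and if it has offset $r$ we need only $N>i+r$. If $M=\cC_J$, then $uM$ consists of $0$ and elements with first entry $i$. All offsets are now $0$, so we need only $N>i$. These are finitely many conditions on $N$.

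Choose $N$ as in (d), and apply the map $f\mapsto f'$ to both sides of each equality expressing that $(f_x)$ solves $\Sigma$. By (a) and (d), the tuple $(f_x')$ also solves $\Sigma$, and by (c) it lies in $A_m$.
\end{proof}

\begin{Prop}\label{prop:notpure}
The act $A_m$ is not $(m+1)$-absolutely pure.
\end{Prop}

\begin{proof}
For $0\leq l\leq m$, let $Z_l$ be the set of those $j\in J_m$ whose binary expansion does not involve $2^l$. Each $Z_l$ contains $0$, and any two points of $J_m$ are separated by some $Z_l$. Define $f_l\in E$ by
\[f_l[i,a_j,\beta]=i\quad\text{if $\beta\in B_m$ and $j\in Z_l\cup\beta$},\]
and by $f_l=0$ at all other points of $M$. This is compatible with \eqref{eq:glue}.

Let $j\in J_m$. The map $f_la_j$ vanishes on $M\setminus I$ by (E1), and
\[(f_la_j)[i,s,\beta]=f_l[i,a_js,\beta].\]
Here $a_js=a_j$ if $s=1$ or $S$ is left zero, and $a_js=z$ otherwise. It follows that, for $j\in Z_l$, the map $f_la_j$ depends on neither $l$ nor $j$. For $j\notin Z_l$, put $c_{l,j}=f_la_j$, and choose $\beta\in B_m$ with $j\notin\beta$. Then $c_{l,j}[i,s,\beta]=0$ for all $i$ and $s$, so $c_{l,j}\in A_m$ by (A2).

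Consider the system over $A_m$, in the variables $x_0,\dots,x_m$, given by
\[x_la_j=x_0a_0\quad(j\in Z_l),\qquad x_la_j=c_{l,j}\quad(j\in J_m\setminus Z_l),\]
where $0\leq l\leq m$. It is consistent, since $(f_0,\dots,f_m)$ solves it. Let $(g_0,\dots,g_m)$ be any solution in $E$, and let $\beta\in B_m$. For some $l$ we can write $\beta=\{j,k\}$ with $j\in Z_l$ and $k\notin Z_l$. For every $i\in\Z$ we then have
\[(g_0a_0)[i,1,\beta]=g_l[i,a_j,\beta]=g_l[i,a_k,\beta]=c_{l,k}[i,1,\beta]=i.\]
Thus $g_0a_0$ has offset $0$, and so $g_0\notin A_m$.
\end{proof}

Taking $J=\{0,1,2,\dots\}$ allows every value of $m$ at once, while taking $J=J_m$ makes $\cP_J$ finitely presented. Propositions \ref{prop:properties}, \ref{prop:pure} and \ref{prop:notpure} therefore give:

\begin{Thm}\label{thm:acts}\
\begin{thmenumerate}
\item There exist a countable left regular band with identity, and a countable commutative monoid, over each of which there is, for every $m\in\N$, an act that is $m$-absolutely pure but not $(m+1)$-absolutely pure.
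\item For every $m\in\N$ there exist a finitely presented monoid that is a union of groups, and an act over it that is $m$-absolutely pure but not $(m+1)$-absolutely pure.
\end{thmenumerate}
In particular, not every monoid has the fem-property.
\end{Thm}

\begin{Rem}
The acts in Theorem~\ref{thm:acts} can be taken to be countable. Start with the constants $c_{l,j}$, and close within $A_m$ under the action and under choosing a solution of each consistent system in at most $m$ variables.
\end{Rem}

\begin{Rem}
Every module over a von Neumann regular ring is absolutely pure. Theorem~\ref{thm:acts} shows that regularity of a monoid does not even make its almost pure acts absolutely pure.
\end{Rem}

\section{Almost Pure Modules}\label{sec:modules}

For an algebra $\Lambda$ and a $\Lambda$-bimodule $Y$, the \emph{trivial extension} $\Lambda\ltimes Y$ is the space $\Lambda\oplus Y$ with multiplication
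\[(\lambda,y)(\lambda',y')=(\lambda\lambda',\lambda y'+y\lambda').\]
Modules over a commutative algebra are regarded as bimodules in the usual way, unless we specify another left action. This is the linear counterpart of $\cC(H,I)$. Filling the ideal with infinitely many copies of one module turns relative purity into absolute purity.

\begin{Prop}\label{prop:transfer}
Let $\Lambda$ be a commutative $K$-algebra, and let $L\subseteq X$ be finite-dimensional $\Lambda$-modules. Put $R=\Lambda\ltimes\bigoplus_{i\in\N}Y_i$, where each $Y_i$ is a copy of $X^*$. Then there is an $R$-module $A$ with $\Pi(A)=\Pi(L,X)$.
\end{Prop}

\begin{proof}
For $f\in R^*$, let $f_i\in Y_i^*=X$ be the restriction of $f$ to $Y_i$. For $r\in R$, let $\bar r$ be its component in $\Lambda$. Then $(fr)_i=f_i\bar r$, and so
\[A=\{f\in R^*: f_i\in L\text{ for all but finitely many }i\}\]
is a submodule of $R^*$. We have $\Pi(A)=\Pi(A,R^*)$ by Lemma~\ref{lem:test}.

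Let $(p,q)\in\Pi(L,X)$, and suppose that $fP=c$, where $f\in(R^*)^p$ and $c\in A^q$. Choose $N$ so that the entries of $P$ lie in the subalgebra $R_N=\Lambda\ltimes(Y_1\oplus\dots\oplus Y_N)$, and $c_i\in L^q$ for all $i>N$. For $i>N$ we have $f_i\bar P=c_i$, so there exists $g_i\in L^p$ with $g_i\bar P=c_i$. Let $g\in A^p$ agree with $f$ on $R_N$, and restrict to $g_i$ on $Y_i$ for $i>N$. Then $gP$ and $c$ agree on $R_N$, because $R_N$ is a subalgebra, and on each remaining $Y_i$. Hence $gP=c$, and $(p,q)\in\Pi(A)$.

Conversely, let $(p,q)\in\Pi(A)$, and suppose that $\xi P=c$, where $P$ is over $\Lambda$, $\xi\in X^p$ and $c\in L^q$. Define $\delta:X\to R^*$ by letting $\delta(\eta)$ vanish on $\Lambda$ and restrict to $\eta$ on every $Y_i$. This map is $\Lambda$-linear and takes $L$ into $A$. Since $\delta(\xi)P=\delta(c)$, there exists $g\in A^p$ with $gP=\delta(c)$. For large $i$ we obtain $g_i\in L^p$ and $g_iP=c$. Thus $(p,q)\in\Pi(L,X)$.
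\end{proof}

A very small input already refutes Baer's criterion for FP-injectivity.

\begin{Ex}\label{ex:small}
Let $\Lambda=K[a,b]/(a,b)^2$, with radical $V=Ka+Kb$. Let $X=\Lambda^2$, and let $L$ be the one-dimensional submodule spanned by $c=(a,b)$. The equation $x_1a+x_2b=c$ has a solution in $X$, but has none in $L$, since $LV=0$.

On the other hand, suppose that $\xi\in X$ solves a system over $L$ in one variable. If $\xi\in XV$, then any linear projection $XV\to L$ is a $\Lambda$-homomorphism, and takes $\xi$ to a solution in $L$. If $\xi\notin XV$, then $\xi\lambda\in L$ forces $\lambda\in V$. The two coordinates of $\xi\lambda$ are then linearly dependent over $K$, so $\xi\lambda=0$. Hence all the constants are $0$, and $0$ is a solution.

Thus $\Pi(L,X)=\Delta_{2,1}$, and Proposition~\ref{prop:transfer} yields an almost pure module that is not absolutely pure.
\end{Ex}

For the general case we use the existence of almost split sequences \cite[Theorem V.1.15]{ARS}. Let $N$ be a finite-dimensional indecomposable non-projective module over a finite-dimensional algebra. Then there is a non-split exact sequence
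\begin{equation}\label{eq:AR}
0\to L\to X\to N\to0
\end{equation}
of finite-dimensional modules with the following property: every homomorphism from a finite-dimensional module to $N$ that is not a split epimorphism lifts to $X$. The next lemma belongs to the relative theory mentioned in the introduction; compare \cite{AC}.

\begin{Lem}\label{lem:relative}
Let $m,n\in\N$. There exist a finite-dimensional commutative algebra $\Lambda=K\oplus V$, where $V$ is an ideal with $V^2=0$, and finite-dimensional $\Lambda$-modules $L\subseteq X$ such that $\Pi(L,X)=\Delta_{m,n}$.
\end{Lem}

\begin{proof}
Let $V$ have as a basis the $mn$ entries of an $m\times n$ matrix $Q=(a_{ij})$, and put $N=N_Q$. The submodule of $\Lambda^m$ generated by the columns of $Q$ is their linear span $W$, which lies in $V^m$. Hence
\[\dim N/NV=m,\qquad\dim\Tor_1^\Lambda(N,K)=n,\]
and in particular $N$ is not projective. An endomorphism of $N$ lifts to an $m\times m$ matrix over $\Lambda$ whose residue matrix $\varphi$ over $K$ preserves $W$. As the $a_{ij}$ are linearly independent, $\varphi$ must send the first column of $Q$ to a multiple of itself, and this makes $\varphi$ a scalar matrix. Every endomorphism of $N$ is therefore a scalar plus a nilpotent, so $N$ is indecomposable. Take the sequence \eqref{eq:AR}.

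Let $(p,q)\in\Delta_{m,n}$, and suppose that $\xi P=c$ with $\xi\in X^p$ and $c\in L^q$. The image of $\xi$ in $N^p$ defines a homomorphism $N_P\to N$. This is not a split epimorphism, because
\[\dim N_P/N_PV\leq p,\qquad\dim\Tor_1^\Lambda(N_P,K)\leq q.\]
It therefore lifts to $X$, giving $\eta\in X^p$ with $\eta P=0$ and $\xi-\eta\in L^p$. Then $(\xi-\eta)P=c$, so $(p,q)\in\Pi(L,X)$.

Now lift the standard generators of $N$ to $\xi\in X^m$, so that $\xi Q\in L^n$. If $\eta Q=\xi Q$ for some $\eta\in L^m$, then $\xi-\eta$ defines a splitting of \eqref{eq:AR}, which is impossible. Hence $(m,n)\notin\Pi(L,X)$. Since $\Pi(L,X)$ is a down-set, the result follows.
\end{proof}

\begin{Thm}\label{thm:modules}
For all $m,n\in\N$ there exist a commutative local $K$-algebra, whose maximal ideal $\fm$ satisfies $\fm^3=0$, and a module over it with profile $\Delta_{m,n}$. In particular, for every $m$ there is a module over such an algebra that is $m$-absolutely pure but not $(m+1)$-absolutely pure.
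\end{Thm}

\begin{proof}
Apply Proposition~\ref{prop:transfer} to the modules in Lemma~\ref{lem:relative}. The ideal $\fm=V\oplus\bigoplus_iY_i$ of $R$ has codimension one. We have $\fm^2=\bigoplus_iVY_i$, and so $\fm^3=0$.
\end{proof}

The exponent $3$ cannot be lowered.

\begin{Prop}
Let $R$ be a local ring whose maximal ideal $\fm$ satisfies $\fm^2=0$. Then every almost pure $R$-module is absolutely pure.
\end{Prop}

\begin{proof}
Let $A$ be almost pure, and let $N$ be finitely presented. Using a minimal generating set, write $N=R^p/W$, where $W\subseteq R^p\fm$. The module $W$ is finitely generated and semisimple, so all its submodules are finitely generated. Filter $N$ by the images of the submodules $R^s\oplus0$ of $R^p$. The $s$th factor is $R/W_s$, where $W_s$ is the projection of $W\cap(R^s\oplus0)$ onto the $s$th coordinate. Each $W_s$ is finitely generated, so $\Ext^1_R(R/W_s,A)=0$. Hence $\Ext^1_R(N,A)=0$.
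\end{proof}

\section{Injectivity Conditions for Rings}\label{sec:rings}

We now ask that the module be the ring itself. The \emph{right profile} and \emph{left profile} of a ring $R$ are the profiles of $R$ as a right and as a left $R$-module. We again adjoin an ideal consisting of infinitely many copies of one piece, but this time the piece is a self-injective algebra. The result is a ring of eventually constant sequences, a standard source of examples in ring theory.

\begin{con}\label{con3}
Let $\Lambda$ be a finite-dimensional $K$-algebra, and let $L\subseteq X$ be finite-dimensional $\Lambda$-bimodules. Form the algebras
\[C_0=\Lambda\ltimes L\ \subseteq\ C_1=\Lambda\ltimes X\ \subseteq\ C=C_1\ltimes C_1^*.\]
Let $\mathcal{R}(\Lambda;L,X)$ be the subalgebra of $C^{\N}$ consisting of the sequences that are eventually constant with value in $C_0$. It is commutative whenever $C_1$ is.
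\end{con}

\begin{Prop}\label{prop:ring}
The right profile of $R=\mathcal{R}(\Lambda;L,X)$ is $\Pi(L,X)$, where $L$ and $X$ are regarded as right $\Lambda$-modules. The dual statement holds for the left profile.
\end{Prop}

\begin{proof}
By symmetry we need only consider right modules. The bilinear form on $C$ given by
\[\bigl((v,\varphi),(v',\varphi')\bigr)\mapsto\varphi(v')+\varphi'(v)\]
is associative and non-degenerate. Hence $C\cong C^*$ as right $C$-modules, and $C$ is self-injective. Each coordinate copy of $C$ is a direct factor of the ring $R$, so it is an injective $R$-module, and therefore so is $C^{\N}$. By Lemma~\ref{lem:test}, the right profile of $R$ is $\Pi(R,C^{\N})$. We show that
\[\Pi(R,C^{\N})=\Pi(C_0,C)=\Pi(C_0,C_1)=\Pi(L,X),\]
where the two middle terms refer to $C_0$-modules.

Let $(p,q)\in\Pi(C_0,C)$, and consider a system over $R$ of this size with a solution in $C^{\N}$. From some coordinate onwards, the system is one fixed system over $C_0$. This has a solution in $C$, and hence one in $C_0$. Using the latter in all these coordinates gives a solution in $R$. Conversely, a system over $C_0$ with a solution in $C$ gives, through constant sequences, a system over $R$ with a solution in $C^{\N}$. The eventual value of any solution in $R$ solves the original system in $C_0$. This proves the first equality.

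The second equality holds because the projection $C\to C_1$ is a ring homomorphism fixing $C_1$ pointwise.

For the third, a system over $C_0$ has the form $(y,\xi)(P,P')=(c,c')$, where $P$ and $c$ have entries in $\Lambda$, while $P'$ and $c'$ have entries in $L$. It is equivalent to
\[yP=c,\qquad\xi P=c'-yP'.\]
Suppose that $(p,q)\in\Pi(L,X)$, and that $(y,\xi)\in\Lambda^p\oplus X^p$ is a solution. Since $c'-yP'\in L^q$, we may replace $\xi$ by an element of $L^p$, obtaining a solution in $C_0$. The reverse inclusion follows by considering the systems in which $P'=0$ and $c=0$.
\end{proof}

\begin{Thm}\label{thm:rings}
Let $\Delta$ and $\Delta'$ be any down-sets of $\N\times\N$. Then there is a $K$-algebra with right profile $\Delta$ and left profile $\Delta'$. If $\Delta=\Delta'$, it can be chosen to be commutative.
\end{Thm}

\begin{proof}
Let $m,n\in\N$, and take $\Lambda$, $L$ and $X$ from Lemma~\ref{lem:relative}. With the usual bimodule structure, Proposition~\ref{prop:ring} gives a commutative algebra with profile $\Delta_{m,n}$.

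Alternatively, let $\Lambda$ act on the left of $X$ through the quotient map $\Lambda\to K$. Then $L$ is a direct summand of $X$ as a left module. Proposition~\ref{prop:ring} now gives an algebra with right profile $\Delta_{m,n}$ and left profile $\N\times\N$. In its opposite algebra the two profiles are interchanged.

A system over a finite direct product of rings can be tested for consistency, and solved, in each factor separately. The right profile of the product is therefore the intersection of the right profiles of the factors, and likewise on the left. Every subset of $\N\times\N$ has finitely many minimal elements, so every proper down-set is a finite intersection of sets $\Delta_{m,n}$. Finally, $K$ itself has profile $\N\times\N$. Taking a suitable finite product of these algebras completes the proof.
\end{proof}

A ring is called \emph{right $n$-injective} if its right profile contains $(1,n)$. Choosing the down-sets $\Delta_{2,1}$ and $\Delta_{1,n+1}$ in Theorem~\ref{thm:rings}, we obtain:

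\begin{Cor}\label{cor:rings}
There is a commutative F-injective ring that is not FP-injective. For every $n\in\N$ there is a commutative ring that is $n$-injective but not $(n+1)$-injective.
\end{Cor}

The first assertion can also be obtained without almost split sequences, by using Example~\ref{ex:small} in Construction~\ref{con3}.

\section{Open Problems}\label{sec:open}

We finish with some questions that our constructions leave unanswered.

All the rings we have built have many zero divisors, and those in Section~\ref{sec:rings} have infinitely many central idempotents. Is every almost pure module over a commutative integral domain absolutely pure? Is every commutative local F-injective ring FP-injective?

The regular monoids in Theorem~\ref{thm:acts} are not inverse, and the proof of Proposition~\ref{prop:pure} depends on \eqref{eq:same}. It would be interesting to know whether every inverse monoid has the fem-property. One may also ask whether a single finitely presented monoid can serve for all $m$ in Theorem~\ref{thm:acts}(2).

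Finally, we do not have an analogue of Corollary~\ref{cor:rings} for monoids. Is there a monoid that, as a right act over itself, is almost pure but not absolutely pure?

\end{document}
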